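\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\N{\mathcal{N}}
\def\cL{\mathcal{L}}
\def\cC{\mathcal{C}}
\def\FT{\mathcal{F}^{\mathbb{T}}}
\def\mE{{\rm E}}
\def\mP{{\rm P}}
\def\d{{\rm d}}
\def\one{\mathbf{1}}

\begin{document}

\title{A short proof of the weak convergence of the extremes of branching
L\'evy processes with regularly varying tails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ren, Song and Zhang showed that a supercritical branching L\'evy process with
regularly varying tails converges, after rescaling, to a Cox cluster process.
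We give a short proof of their theorem under the same hypotheses. The proof has
no ``one large jump'' step and does not use the point process of individual
displacements. The motion before time $t-s$ is removed by Minkowski's
inequality, and the motion after time $t-s$ is read off from a characteristic
function.
\end{abstract}

\medskip
\noindent{\bf AMS Subject Classifications (2020)}: Primary 60J80, 60F05;
Secondary 60G51, 60G70

\medskip
\noindent{\bf Keywords and Phrases}: Branching L\'evy process, extremal process,
regular variation, Cox cluster process, maximal inequality.

\section{Introduction}

Let $\{\xi_t,\mP\}$ be a real L\'evy process started at $0$, with
$\mE(e^{i\theta\xi_t})=e^{t\psi(\theta)}$. The associated branching L\'evy
process grows from one particle at the origin. A particle moves like $\xi$ for an
exponential time of rate $\beta$, and is then replaced, at its current position,
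by $k$ children with probability $p_k$, $k\ge0$. All motions, lifetimes and
offspring numbers are independent. The law of the system is denoted by $\P$ and
the expectation by $\E$. The following notation is used throughout.
\begin{itemize}
\item $\cL_t$ is the population at time $t$, and $Z_t$ is its size.
\item $u\preceq v$ means that $u=v$ or that $u$ is an ancestor of $v$.
\item For $v\in\cL_t$ and $0\le r\le t$, $\xi^v_r$ is the position at time $r$
of the particle $u\in\cL_r$ with $u\preceq v$.
\item $\FT$ is the $\sigma$-field generated by all lifetimes and offspring
numbers.
\item $\rho_t:=\max_{v\in\cL_t}|\xi_t^v|$. A maximum over the empty set is $0$.
\end{itemize}

Suppose that $m:=\sum_kkp_k>1$, and put $\lambda:=\beta(m-1)$. We work under the
two hypotheses of \cite{RSZ}.
\begin{itemize}
\item[{\bf (H1)}] $\sum_{k\ge1}(k\log k)p_k<\infty$.
\item[{\bf (H2)}] $\psi(\theta)\sim-c_*\theta^\alpha L(1/\theta)$ as
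$\theta\downarrow0$, where $0<\alpha<2$, $c_*\in\mathbb{C}$ has positive real
part, and $L$ is positive and slowly varying at $\infty$.
\end{itemize}
Since $m<\infty$, only finitely many particles are born in a bounded time
interval, $\E Z_t=e^{\lambda t}$, and the martingale $e^{-\lambda t}Z_t$ has a
finite almost sure limit $W$. By (H1), $W>0$ almost surely on survival. For these
facts see \cite[Chapter III]{AN}.

For branching Brownian motion, the position of the rightmost particle was found
by Bramson \cite{Bramson}, and the limit of the extremal process by
A\"{\i}d\'ekon et al.\ \cite{ABBS} and Arguin et al.\ \cite{ABK}. Madaule
\cite{Madaule} treated branching random walks with exponential moments. When the
steps have regularly varying tails, the extremes grow exponentially. In that
setting Durrett \cite{Durrett} obtained the limit law of the maximum, and
Bhattacharya, Hazra and Roy \cite{BHR,BHR2} obtained a Cox cluster limit for the
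rescaled positions.

Ren, Song and Zhang \cite{RSZ} proved the corresponding theorem for branching
L\'evy processes. Their proof, like those of \cite{BHR,BHR2}, passes through an
auxiliary point process, which records the individual displacements along each
line of descent. To compare it with the process of positions, they show that with
high probability no line has two large displacements and no line has too many
branchings, and then they use tightness of the auxiliary process. A further lemma
cuts the tree at time $t-s$, after which the limit of the auxiliary process can be
computed. Luo et al.\ \cite{LRSZ} take the same route to upper large deviations.
We know of no other proof of the theorem.

The purpose of this paper is to show that the auxiliary process, and with it the
whole comparison, can be dispensed with. Let $h_t$ be the scale of the extremes,
defined in \eqref{h} below. We split each position as
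$\xi^v_t=\xi^v_{t-s}+(\xi^v_t-\xi^v_{t-s})$, with $s$ fixed, and make two
observations.
\begin{itemize}
\item[(i)] The first term is small for all particles at once:
$\P(\rho_{t-s}>\epsilon h_t)\le C\epsilon^{-2}e^{-\lambda s}$. A union bound over
particles would lose a factor $t$ here. Instead we bound $\rho_{t-s}$ by the sum,
over unit time intervals, of the largest increment in each interval. Minkowski's
inequality then gives a geometric series.
\item[(ii)] The second terms come from $Z_{t-s}$ independent copies of the system
run for the fixed time $s$. Given the genealogy of one copy, its positions form a
single infinitely divisible vector, and (H2) applies directly to its
characteristic function.
\end{itemize}

Several ingredients are borrowed. Cutting at time $t-s$, and the computation with
the branching property that ends the proof, come from \cite{BHR,RSZ}. The compound
Poisson argument used for (ii) is that of \cite[Lemma 2.1]{RSZ}, applied to the
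vector of all positions rather than to one displacement. Multivariate regular
variation of a family of displacements appears, as a hypothesis, in \cite{BHR2}.
Bounding a sum along a line of descent by the largest steps of the successive
generations is a familiar device. For instance, Ray et al.\ \cite{RHRS} use a
uniform bound of this kind to discard all generations but the last when the
offspring mean is infinite. What is added here is the estimate (i), and the fact
that it reduces the theorem to (ii). No result of the papers just discussed is
used in the proof.

\subsection{Main result}

Let $\R_0:=\R\setminus\{0\}$ and
$\overline{\R}_0:=[-\infty,\infty]\setminus\{0\}$. The space
$\mathcal{M}(\overline{\R}_0)$ of Radon measures on $\overline{\R}_0$ carries the
vague topology, and $\mu(g)$ stands for $\int g\,\d\mu$. Let $\cC$ be the class of
bounded continuous functions $g:\R\to[0,\infty)$ that vanish near $0$. Every
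member of $C_c^+(\overline{\R}_0)$, the class of non-negative continuous
functions with compact support in $\overline{\R}_0$, defines a member of $\cC$
if we set $g(0)=0$.

Fix a positive function $h_t\to\infty$ such that
\begin{equation}\label{h}
\lim_{t\to\infty}e^{\lambda t}h_t^{-\alpha}L(h_t)=1.
\end{equation}
Such functions exist by \cite[Theorem 1.5.12]{BGT}. From (H2), \eqref{h} and
$\psi(-\theta)=\overline{\psi(\theta)}$ we get
\begin{equation}\label{psi}
\lim_{t\to\infty}e^{\lambda t}\psi(\theta/h_t)=\widetilde\psi(\theta):=
\begin{cases}
-c_*\theta^\alpha,&\theta\ge0,\\
-\overline{c_*}\,|\theta|^\alpha,&\theta<0.
\end{cases}
\end{equation}
By L\'evy's continuity theorem, $e^{\widetilde\psi}$ is a characteristic function,
and its form shows that the law is strictly $\alpha$-stable. Let $v_\alpha$ be the
L\'evy measure of this law. By \cite[Section 14]{Sato},
$$
v_\alpha(\d x)=\big(q_1\one_{\{x>0\}}+q_2\one_{\{x<0\}}\big)|x|^{-1-\alpha}\,\d x,
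$$
where $q_1=q_2=\Re(c_*)/\pi$ if $\alpha=1$, and otherwise $q_1,q_2\ge0$ solve
\begin{equation}\label{q}
c_*=-\Gamma(-\alpha)\big(q_1e^{-i\pi\alpha/2}+q_2e^{i\pi\alpha/2}\big).
\end{equation}

For $g\in\cC$ and $0<s\le\infty$, put
$$
\Lambda_s(g):=\int_0^se^{-\lambda r}\int_{\R_0}
\E\big(1-e^{-Z_rg(x)}\big)\,v_\alpha(\d x)\,\d r .
$$
This is finite, because $v_\alpha(\{g>0\})<\infty$. Put also
$\vartheta:=\int_0^\infty e^{-\lambda r}\P(Z_r>0)\,\d r\in(0,1/\lambda]$. On an
extension $(\Omega,\mathcal{G},P)$ of the probability space, take a point process
$\sum_j\delta_{e_j}$ which, given $W$, is Poisson with intensity
$\vartheta Wv_\alpha$. Independently of $W$ and of these points, take i.i.d.\
variables $T_j$ with
$$
P(T_j=k)=\vartheta^{-1}\int_0^\infty e^{-\lambda r}\P(Z_r=k)\,\d r,\qquad k\ge1.
$$
Define
$$
\N_t:=\sum_{v\in\cL_t}\delta_{\xi^v_t/h_t},\qquad
\N_\infty:=\sum_jT_j\delta_{e_j},
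$$
where an atom of $\N_t$ at $0$ is ignored. The following is the main theorem of
\cite{RSZ}.

\begin{theorem}\label{main}
Assume {\rm(H1)} and {\rm(H2)}. As $t\to\infty$, $\N_t$ converges in distribution
in $\mathcal{M}(\overline{\R}_0)$ to $\N_\infty$, and
\begin{equation}\label{laplace}
E\big(e^{-\N_\infty(g)}\big)=\E\big(e^{-W\Lambda_\infty(g)}\big),
\qquad g\in C_c^+(\overline{\R}_0).
\end{equation}
\end{theorem}

\begin{remark}
The factor in \eqref{q} equals $\alpha^{-1}\Gamma(1-\alpha)$. In the arXiv version
of \cite{RSZ} it is printed as $\alpha\Gamma(1-\alpha)$. This is a slip in the
explicit constant only: the proof there also uses $v_\alpha$ as the L\'evy measure
belonging to $\widetilde\psi$.
\end{remark}

Theorem \ref{main} is proved in Section 2, with observation (i) in Subsection 2.2
and observation (ii) in Subsection 2.3. Section 3, which is not needed for the
theorem, adapts the proof to non-symmetric $1$-stable motions.

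\section{Proof of Theorem \ref{main}}

\subsection{Preliminaries}

We quote two classical results.
\begin{itemize}
\item[{\bf (K)}] \emph{Karamata's theorem} (\cite[Proposition 1.5.10]{BGT}, after
a change of variable). If $f\ge0$ is continuous on $[0,\infty)$ and regularly
varying at $0$ with index $\alpha>0$, then
$\int_0^1f(\theta/h)\,\d\theta\sim f(1/h)/(1+\alpha)$ as $h\to\infty$.
\item[{\bf (L)}] \emph{Convergence of L\'evy measures}
(\cite[Theorem 8.7]{Sato}). If infinitely divisible laws on $\R^d$ with L\'evy
measures $\Pi_n$ converge weakly to one with L\'evy measure $\Pi$, then
$\Pi_n(F)\to\Pi(F)$ for every bounded continuous $F$ vanishing near $0$.
\end{itemize}

Given $\FT$, the path of a particle $v\in\cL_b$ is made of independent pieces of
$\xi$, so $(\xi^v_r)_{r\le b}$ is a copy of $(\xi_r)_{r\le b}$. Hence, for Borel
$f\ge0$ and $0\le a\le b$,
\begin{equation}\label{mto}
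\E\Big(\sum_{v\in\cL_b}f(\xi^v_b-\xi^v_a)\,\Big|\,\FT\Big)=Z_b\,\mE f(\xi_{b-a}).
\end{equation}

The only estimate we need on $\xi$ is a form of the usual truncation inequality.

\begin{lemma}\label{trunc}
There are constants $C_1$ and $t_0$ such that
$$
\mE\big(1\wedge(\xi_r/h_t)^2\big)\le C_1re^{-\lambda t},\qquad r\ge0,\ t\ge t_0.
$$
\end{lemma}

\begin{proof}
For real $x$ we have
$1\wedge x^2\le7\big(1-\frac{\sin x}{x}\big)=7\int_0^1(1-\cos\theta x)\,\d\theta$.
Also $|1-e^z|\le|z|$ when $\Re z\le0$. Therefore
$$
\mE\big(1\wedge(\xi_r/h_t)^2\big)
\le7\int_0^1\big(1-\Re\,e^{r\psi(\theta/h_t)}\big)\,\d\theta
\le7r\int_0^1|\psi(\theta/h_t)|\,\d\theta .
$$
By (K) and \eqref{psi}, the last integral is asymptotic to
$|c_*|e^{-\lambda t}/(1+\alpha)$.
\end{proof}

\subsection{Proof of the theorem}

We first identify the law of $\N_\infty$, as in \cite{RSZ}.

\begin{lemma}\label{cox}
Almost surely $\N_\infty\in\mathcal{M}(\overline{\R}_0)$, and \eqref{laplace}
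holds.
\end{lemma}

\begin{proof}
For each $\delta>0$ we have $v_\alpha(\{|x|>\delta\})<\infty$, so only finitely
many $e_j$ satisfy $|e_j|>\delta$. Thus $\N_\infty$ is Radon. Given $W$, the pairs
$(e_j,T_j)$ form a Poisson process with intensity
$\vartheta Wv_\alpha(\d x)P(T_1\in\d k)$. The exponential formula gives
$$
-\log E\big(e^{-\N_\infty(g)}\,\big|\,W\big)
=\vartheta W\int_{\R_0}\sum_{k\ge1}\big(1-e^{-kg(x)}\big)P(T_1=k)\,v_\alpha(\d x)
=W\Lambda_\infty(g).\qedhere
$$
\end{proof}

For $0<s<t$, let
$$
\N_{s,t}:=\sum_{v\in\cL_t}\delta_{(\xi^v_t-\xi^v_{t-s})/h_t}.
$$
This has one atom for each particle, like $\N_t$, but it keeps only the motion
during the last $s$ units of time.

\begin{proposition}\label{late}
For every $s>0$ and $g\in\cC$,
$$
\lim_{t\to\infty}\E\big(e^{-\N_{s,t}(g)}\big)=\E\big(e^{-W\Lambda_s(g)}\big).
$$
\end{proposition}

We prove this in Subsection 2.3. The earlier motion is controlled by the following
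maximal inequality.

\begin{lemma}\label{early}
There is a constant $C_2$ such that, for $t\ge t_0$, $0<s<t$ and
$0<\epsilon<1$,
$$
\P(\rho_{t-s}>\epsilon h_t)\le C_2\,\epsilon^{-2}e^{-\lambda s}.
$$
\end{lemma}

\begin{proof}
For a random variable $Y\ge0$, let $\|Y\|$ be the $L^2(\P)$ norm of
$1\wedge(Y/h_t)$. This is monotone in $Y$. It is also subadditive, by Minkowski's
inequality and the subadditivity of $y\mapsto1\wedge y$.

Put $a_j:=\max\{t-s-j,0\}$. For integers $0\le j<t-s$, let
$$
D_j:=\max_{v\in\cL_{a_j}}\big|\xi^v_{a_j}-\xi^v_{a_{j+1}}\big|.
$$
Each position at time $t-s$ is the sum of the increments of its ancestral path
over the intervals $[a_{j+1},a_j]$. Hence $\rho_{t-s}\le\sum_jD_j$. Bounding the
maximum by a sum, and using \eqref{mto} and Lemma \ref{trunc} with
$r=a_j-a_{j+1}\le1$, we get
$$
\|D_j\|^2\le\E(Z_{a_j})\,C_1e^{-\lambda t}=C_1e^{-\lambda(s+j)}.
$$
Therefore
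$$
\|\rho_{t-s}\|\le\sum_j\|D_j\|\le
\frac{\sqrt{C_1}}{1-e^{-\lambda/2}}\,e^{-\lambda s/2}.
$$
Finally, $\P(\rho_{t-s}>\epsilon h_t)\le\epsilon^{-2}\|\rho_{t-s}\|^2$ by Markov's
inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $g\in\cC$, and choose $\delta\in(0,1)$ with $g=0$ on $[-2\delta,2\delta]$. For
$0<\epsilon<\delta$, put
$$
g_\epsilon^-(x):=\min_{|y|\le\epsilon}g(x+y),\qquad
g_\epsilon^+(x):=\max_{|y|\le\epsilon}g(x+y).
$$
These functions belong to $\cC$, vanish on $[-\delta,\delta]$, and tend to $g$
pointwise as $\epsilon\to0$.

On the event $\{\rho_{t-s}\le\epsilon h_t\}$, the atoms that a particle
$v\in\cL_t$ contributes to $\N_t$ and to $\N_{s,t}$ are at distance
$|\xi^v_{t-s}|/h_t\le\epsilon$. On this event, therefore,
$$
\N_{s,t}(g^-_\epsilon)\le\N_t(g)\le\N_{s,t}(g^+_\epsilon).
$$
Proposition \ref{late} and Lemma \ref{early} now give
\begin{align*}
\limsup_{t\to\infty}\E\big(e^{-\N_t(g)}\big)
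&\le\E\big(e^{-W\Lambda_s(g^-_\epsilon)}\big)+C_2\epsilon^{-2}e^{-\lambda s},\\
\liminf_{t\to\infty}\E\big(e^{-\N_t(g)}\big)
&\ge\E\big(e^{-W\Lambda_s(g^+_\epsilon)}\big)-C_2\epsilon^{-2}e^{-\lambda s}.
\end{align*}
Let $s\to\infty$ and then $\epsilon\to0$. Then
$\Lambda_s(g^\pm_\epsilon)\to\Lambda_\infty(g)$ by dominated convergence, since
the integrand is at most $e^{-\lambda r}\one_{\{|x|>\delta\}}$. So both right-hand
sides tend to $\E(e^{-W\Lambda_\infty(g)})$. By Lemma \ref{cox}, we have shown that
$\E(e^{-\N_t(g)})\to E(e^{-\N_\infty(g)})$ for all $g\in C_c^+(\overline{\R}_0)$.
This is equivalent to convergence in distribution in
$\mathcal{M}(\overline{\R}_0)$; see \cite[Theorem 4.11]{Kallenberg}.
\end{proof}

\subsection{Proof of Proposition \ref{late}}

Fix $s>0$ and $g\in\cC$, with $g=0$ on $[-\delta,\delta]$ for some
$\delta\in(0,1)$. Put
$$
Y:=(\xi^v_s)_{v\in\cL_s},\qquad
F(y):=1-\exp\Big\{-\sum_vg(y_v)\Big\},\qquad
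\Phi(k):=\int_{\R_0}\big(1-e^{-kg(x)}\big)\,v_\alpha(\d x).
$$
For a particle $u$, let $Z^u_s$ be the number of $v\in\cL_s$ with $u\preceq v$.

\medskip
\noindent{\bf Step 1.} We show that, almost surely,
\begin{equation}\label{cond}
\lim_{t\to\infty}e^{\lambda t}\,\E\big(F(Y/h_t)\,\big|\,\FT\big)
=\int_0^s\sum_{u\in\cL_r}\Phi(Z^u_s)\,\d r .
\end{equation}
Condition on $\FT$. If $Z_s=0$, both sides vanish. Otherwise $Y$ is a random
vector in the fixed finite-dimensional space $\R^{\cL_s}$, and
$$
Y=\sum_uX_u\one_u .
$$
Here $u$ runs over the finitely many particles with $Z^u_s\ge1$, the vector
$\one_u$ is the indicator of $\{v\in\cL_s:u\preceq v\}$, and $X_u$ is the
displacement of $u$ during the part of its life that lies in $[0,s]$. Let $\tau_u$
be the length of that part. The $X_u$ are independent and $X_u$ has the law of
$\xi_{\tau_u}$. So $Y/h_t$ has characteristic function $e^{\Psi_t}$, where
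$$
\Psi_t(\theta):=\sum_u\tau_u\,\psi\big(\langle\theta,\one_u\rangle/h_t\big),
\qquad\theta\in\R^{\cL_s}.
$$
By \eqref{psi}, $\Psi_t(\theta)=O(e^{-\lambda t})$ for each $\theta$, and
\begin{equation}\label{exponent}
\lim_{t\to\infty}e^{\lambda t}\big(e^{\Psi_t(\theta)}-1\big)
=\lim_{t\to\infty}e^{\lambda t}\Psi_t(\theta)
=\sum_u\tau_u\,\widetilde\psi\big(\langle\theta,\one_u\rangle\big).
\end{equation}
The function $e^{\lambda t}(e^{\Psi_t}-1)$ is the exponent of a compound Poisson
law, whose L\'evy measure is $e^{\lambda t}\P(Y/h_t\in\cdot\,|\,\FT)$ restricted to
the complement of $0$. The right-hand side of \eqref{exponent} is the exponent of
$\sum_u\widetilde X_u\one_u$, where the $\widetilde X_u$ are independent stable
variables with exponents $\tau_u\widetilde\psi$. The L\'evy measure of this vector
is the sum over $u$ of the images of $\tau_uv_\alpha$ under $x\mapsto x\one_u$.

By \eqref{exponent}, the compound Poisson laws converge weakly to the law of
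$\sum_u\widetilde X_u\one_u$. Since $F$ is bounded, continuous and zero near $0$,
(L) gives
$$
\lim_{t\to\infty}e^{\lambda t}\,\E\big(F(Y/h_t)\,\big|\,\FT\big)
=\sum_u\tau_u\int_{\R_0}F(x\one_u)\,v_\alpha(\d x)
=\sum_u\tau_u\Phi(Z^u_s).
$$
This is \eqref{cond}, because $\tau_u=\int_0^s\one_{\{u\in\cL_r\}}\,\d r$ and
$\Phi(0)=0$.

\medskip
\noindent{\bf Step 2.} We take expectations in \eqref{cond}. We have
$F(y)\le\delta^{-2}\sum_v(1\wedge y_v^2)$. So, by \eqref{mto} and Lemma
\ref{trunc},
$$
e^{\lambda t}\,\E\big(F(Y/h_t)\,\big|\,\FT\big)\le C_1\delta^{-2}sZ_s,
\qquad t\ge t_0,
$$
and this bound is integrable. Given the system up to time $r$, each $Z^u_s$ with
$u\in\cL_r$ has the law of $Z_{s-r}$. Writing $\pi_t:=\E F(Y/h_t)$, we obtain by
dominated convergence
\begin{equation}\label{pi}
\lim_{t\to\infty}e^{\lambda t}\pi_t
=\int_0^se^{\lambda r}\,\E\Phi(Z_{s-r})\,\d r=e^{\lambda s}\Lambda_s(g).
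\end{equation}

Given the system up to time $t-s$, the measure $\N_{s,t}$ is a sum of $Z_{t-s}$
independent copies of $\sum_{v\in\cL_s}\delta_{\xi^v_s/h_t}$. Hence
$$
\E\big(e^{-\N_{s,t}(g)}\big)=\E\big((1-\pi_t)^{Z_{t-s}}\big).
$$
By \eqref{pi} and the definition of $W$, we have $\pi_t\to0$ and
$\pi_tZ_{t-s}\to W\Lambda_s(g)$ almost surely. The proposition follows by bounded
convergence.\qed

\section{An extension}

It is remarked in \cite[Section 4]{RSZ} that the theorem remains true for
non-symmetric $1$-stable motions, although these violate (H2). The proof above
covers them too. Let
$$
\psi(\theta)=-c|\theta|-i\kappa\theta\log|\theta|+ia\theta
$$
be a $1$-stable exponent with L\'evy measure $n$. Take $h_t=e^{\lambda t}$, and
replace $v_\alpha$ by $n$. In place of \eqref{psi} we have
$$
e^{\lambda t}\psi(\theta/h_t)=\psi(\theta)+i\kappa\lambda t\theta .
$$
Hypothesis (H2) entered Section 2 only through Lemma \ref{trunc} and
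\eqref{exponent}, so two changes are enough.

In Lemma \ref{trunc}, use $1-\Re\,e^z\le|\Re z|+|\Im z|^2$ for $\Re z\le0$. This
gives the bound $C(r+r^2)e^{-\lambda t}$, which suffices because the lemma is
applied only with $r\le1$ and with $r=s$.

In \eqref{exponent}, we now have $\Psi_t(\theta)=O(te^{-\lambda t})$, so that
$$
\lim_{t\to\infty}\Big[e^{\lambda t}\big(e^{\Psi_t(\theta)}-1\big)
-i\kappa\lambda t\sum_u\tau_u\langle\theta,\one_u\rangle\Big]
=\sum_u\tau_u\,\psi\big(\langle\theta,\one_u\rangle\big).
$$
Thus the compound Poisson laws converge after a translation. A translation does
not change the L\'evy measure, so (L) yields \eqref{cond} as before.

\end{document}
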